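\documentclass[10pt]{article}
\usepackage[letterpaper,hmargin=0.9in,top=1in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
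\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Diffusion Profile for Random Band Matrices via an Operator Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a Hermitian random band matrix of band width $W$ on the torus $(\Z/L\Z)^d$, with a general variance profile and general entry distributions, and let $G(z)=(H-z)^{-1}$.

For $d=1$ and $L\ll W^{4/3}$ we prove the optimal entrywise local law for $\im z\gg 1/L$, the delocalization of all bulk eigenvectors, and the diffusion approximation for local averages of $|G_{xy}|^2$. These statements contain the theorems of He and Marcozzi \cite{HM}, who obtain delocalization and diffusion for $L\ll W^{9/7}$. The same argument works for $d\ge2$.

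The proof rests on one observation: if the entries of $G$ are within $\Psi$ of their deterministic limit, then submatrices of $G$ of size almost $\Psi^{-2}$ have bounded operator norm. With this in hand, Schur's formula and a martingale inequality suffice. No cumulant or graphical expansion, stochastic flow, comparison argument or earlier local law is used.
\end{abstract}

\section{Introduction}

A random band matrix $H=(H_{xy})$ is indexed by a lattice of side $L$. Its entries are centred and independent up to Hermitian symmetry, and their variances $S_{xy}$ become negligible once $|x-y|$ exceeds the \emph{band width} $W$. For $W\asymp L$ the model resembles a Wigner matrix, whose eigenvectors are extended. For $W\asymp1$ it resembles the Anderson model \cite{And}. In dimension $d=1$, Fyodorov and Mirlin \cite{FM} predicted that the passage from one behaviour to the other occurs at $L\asymp W^2$.

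We recall the progress on the delocalized side for $d=1$. A localization length of at least $W$ follows from the local law of \cite{EYY}. Erd\H os and Knowles \cite{EK1,EK2} showed by a diagrammatic expansion that most eigenvectors are delocalized if $L\ll W^{7/6}$. Erd\H os, Knowles, Yau and Yin \cite{EKYY} reached $L\ll W^{5/4}$, relying on the fluctuation averaging theorem of \cite{EKY}. He and Marcozzi \cite{HM} replaced that theorem by Fourier analysis and recursive cumulant expansions, and reached $L\ll W^{9/7}$. Our purpose is to give an elementary proof of their results. It turns out to work for $L\ll W^{4/3}$.

As in \cite{EKYY,HM}, we study the resolvent $G=(H-z)^{-1}$, $z=E+\ii\eta$, through the averages
\[
T_{xy}:=\sum_k S_{xk}|G_{ky}|^2 .
\]
Let $m$ be the Stieltjes transform of the semicircle law. One expects that $T\approx|m|^2ST+|m|^2S$, and hence that $T$ is close to
\[
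\Theta:=\frac{|m|^2S}{1-|m|^2S}=\sum_{n\ge1}|m|^{2n}S^n ,
\]
the Green function of a random walk with steps of size $W$ and lifetime of order $1/\eta$. In \cite{EKYY,HM} nearly all the work goes into expanding arbitrarily high moments of the error in this equation.

We use the equation only for $\E T$, and control $T-\E T$ by removing one row of $H$ at a time. Both tasks lead to the operator norm of $A_x^{1/2}GA_y^{1/2}$, where $A_x:=\diag(S_{xk})_k$. If the entries of $G-m$ are at most $\Psi$, the Hilbert--Schmidt norm bounds this quantity by $\Psi$. Our main observation (Proposition \ref{prop:op}) is that the entrywise bound already forces
\begin{equation}\label{intro:op}
\|A_x^{1/2}GA_y^{1/2}\|\prec\Psi^2 .
\end{equation}
Here is why. The matrix $A_x^{1/2}(\im G)A_x^{1/2}$ has trace of order one and Hilbert--Schmidt norm $O(\Psi)$, so its effective rank is at least of order $\Psi^{-2}$. This survives the deletion of a set $B$ of far fewer than $\Psi^{-2}$ rows and columns. The deleted columns are independent of what remains, and they are too few for any linear combination of them to avoid so many directions. Schur's formula then gives $\|G_{BB}\|=O(1)$, and \eqref{intro:op} follows by cutting the lattice into such sets.

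Given \eqref{intro:op}, a short computation shows that $T-\Theta\prec\Psi^3/\sqrt\eta+\Psi^4/\eta$. This improves on $\Psi^2$ whenever $\Psi^2\ll\eta$. The bound \eqref{intro:op} also lets us decrease $\eta$, so that no a priori local law is needed. All entry distributions, real or complex, and all dimensions are handled together.

Several ingredients have precedents. Testing a row against the eigenvectors of a minor goes back to \cite{ESY}; a geometric argument involving many coordinates at once appears in \cite{RV}. We use the standard net argument for the least singular value of a tall matrix (see \cite{LPRT}) and a sorting trick from compressed sensing \cite{CRT}. Black, Drogin and Hern\'andez \cite{BDH} treat the Anderson model by combining an equation for expectations with concentration derived from a norm bound on the resolvent, in their case the $\ell^1\to\ell^4$ norm. Induction over polynomially spaced values of $\eta$ is used in \cite{BK}. We have not found the implication from an entrywise bound to \eqref{intro:op} in the literature.

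Stronger theorems than those of \cite{HM} are now known, by much longer arguments. The series \cite{BYY,BYYY,YY} proves delocalization and universality for $L\ll W^{4/3}$, using mean-field reduction and a graphical fluctuation averaging estimate. For Gaussian entries, Dubova and Yang \cite{DY} reached $L\ll W^{11/8}$ by a stochastic flow and graphical expansions. Yau and Yin \cite{YauYin} reached the optimal range $L\ll W^2$ for a Gaussian block model, and Erd\H os and Riabov \cite{ER} did so for general profiles and distributions. These two works control a hierarchy of products of arbitrarily many resolvents, from which bounds such as \eqref{intro:op} can be read off at the end. See \cite{Dro} for the localized side and \cite{DYYY2,DYYY3} for $d\ge2$. We do not reach the optimal range; the contribution of this paper is the proof.

\section{The main results}

Fix $d\ge1$ and $\delta>0$, and let $L^\delta\le W\le L$. We identify $\T:=[-L/2,L/2)^d\cap\Z^d$ with $(\Z/L\Z)^d$, denote the periodic distance by $|\cdot|_L$, and set
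\[
N:=L^d,\qquad M:=W^d,\qquad\langle t\rangle:=\sqrt{1+t^2}.
\]
The letters $C,c$ denote positive constants, and $N$ is always large. We write $a\asymp b$ if $ca\le b\le Ca$, and $a\ll b$ if $a\le N^{-c}b$.

Let $S_{xy}=s_{x-y}$, where $s$ is an even probability distribution on $\T$ such that
\begin{equation}\label{S}
s_x\le\frac{C_n}{M}\Big\langle\frac{|x|_L}{W}\Big\rangle^{-n}\ \text{ for all }n,\qquad
s_x\ge\frac cM\ \text{ on some cube of side at least }cW .
\end{equation}
This includes the profiles of \cite{EKYY,HM}, namely $s_x=f(x/W)/Z$ with $f$ a smooth, symmetric, rapidly decaying density and $Z\asymp M$. Indeed, $Z\asymp M$ and the decay of $f$ force $f(x/W)\ge c$ at some $x\in\T$, and uniform continuity provides the cube.

The band matrix is $H_{xy}:=S_{xy}^{1/2}\zeta_{xy}$. The variables $\zeta_{xy}=\overline{\zeta_{yx}}$ are independent up to this symmetry and satisfy
\[
\E\zeta_{xy}=0,\qquad\E|\zeta_{xy}|^2=1,\qquad\E|\zeta_{xy}|^p\le\mu_p\quad\text{for all }p .
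\]
Nothing is assumed about $\E\zeta_{xy}^2$.

\begin{definition}[Stochastic domination \cite{EKY}]
An event holds \emph{with high probability} if its complement has probability $O_q(N^{-q})$ for every $q$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\eps>0$ the bound $|X|\le N^\eps Y$ holds with high probability. The probability bounds are uniform in the matrix indices and in $z$.
\end{definition}

Fix $\kappa>0$. The spectral parameter always belongs to
\[
\mathbf S:=\{z=E+\ii\eta:\ |E|\le2-\kappa,\ N^{-1}\le\eta\le10\}.
\]
Let $m=m(z)$ be the solution of $m+1/m+z=0$ with $\im m>0$, and let $G$, $T$, $\Theta$ be as in the introduction. In the rest of this section $d=1$; for $d\ge2$ see Section \ref{sec:high}.

\subsection{Local semicircle law and delocalization}
Set
\begin{equation}\label{Phi}
\Lambda:=\max_{x,y}|G_{xy}-m\delta_{xy}|,\qquad\Phi^2:=\frac1{L\eta}+\frac1{W\sqrt\eta}.
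\end{equation}

\begin{theorem}[Local semicircle law]\label{thm:local}
If $L\ll W^{4/3}$ and $\eta\gg1/L$, then $\Lambda^2\prec\Phi^2$.
\end{theorem}

This contains \cite[Theorem 2.2]{HM}, which requires in addition that $\eta\gg L^{3/2}/W^{5/2}$.

Let $\lambda_j$ and $u_j$ be the eigenvalues and normalized eigenvectors of $H$, and let $P_{x,\ell}$ be the projection onto the coordinates at distance at least $\ell$ from $x$. In \cite{EKYY,HM}, the bulk eigenvectors localized on scale $\ell$ are those indexed by
\[
\mathcal A_{\eps,\ell}:=\Big\{j:\ |\lambda_j|\le2-\kappa,\ \sum_x|u_j(x)|\,\|P_{x,\ell}u_j\|\le\eps\Big\}.
\]

\begin{corollary}[Eigenvector delocalization]\label{cor:deloc}
If $L\ll W^{4/3}$, then
\begin{equation}\label{sup}
\max\big\{\|u_j\|_\infty^2:\ |\lambda_j|\le2-\kappa\big\}\prec N^{-1}.
\end{equation}
In particular, for fixed $\eps>0$ and $\ell\ll L$, the set $\mathcal A_{\eps,\ell}$ is empty with high probability.
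\end{corollary}

For comparison, \cite[Corollary 2.3]{HM} gives $|\mathcal A_{\eps,\ell}|/N\le C\sqrt\eps+O_\prec(N^{-c})$ when $L\ll W^{9/7}$.

\subsection{Diffusion profile}
Put $\alpha:=2/\sqrt{4-E^2}$ and $D:=\frac12\sum_x(x/W)^2s_x\asymp1$. For an arbitrary fixed $K\ge1$, let
\[
\Upsilon_{xy}:=\frac1{L\eta}+\frac1{W\sqrt\eta}\exp\Big[-\frac{\sqrt{\alpha\eta}}{W\sqrt D}|x-y|_L\Big]+\frac1W\Big\langle\frac{\sqrt\eta\,|x-y|_L}{W}\Big\rangle^{-K}.
\]

\begin{theorem}[Diffusion profile]\label{thm:diff}
If $L\ll W^{4/3}$ and $(W/L)^2\le\eta\le1$, then
\begin{equation}\label{diff1}
T_{xy}-\Theta_{xy}\prec\frac1{W^{3/2}\eta^{5/4}}\ll\frac1{L\eta}.
\end{equation}
Moreover, $T_{xy}\prec\Upsilon_{xy}$ and $|G_{xy}-m\delta_{xy}|^2\prec\Upsilon_{xy}$.
\end{theorem}

This contains \cite[Theorem 2.4]{HM}, where $L\ll W^{9/7}$ and the error is $1/(L\eta)$.

\section{Preliminaries}

Unless stated otherwise, $d$ is from now on arbitrary. For $d\ge2$ we replace the definition of $\Phi$ by
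\begin{equation}\label{Phid}
\Phi^2:=\frac1{N\eta}+\frac1M .
\end{equation}
In every dimension $\Phi$ decreases with $\eta$, and $\Phi^2\ge c/M$. The explicit formula for $m$ shows that on $\mathbf S$
\begin{equation}\label{m}
|m|\asymp\im m\asymp1,\qquad1-|m|^2\asymp\eta,\qquad|m|^2=1-\alpha\eta+O(\eta^2).
\end{equation}
The following deterministic bounds are essentially known from \cite{EKYY,EKYY2}. They are proved in the appendix.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item[(i)] $\|(1-m^2S)^{-1}\|_{\ell^\infty\to\ell^\infty}\le C\log N$.
\item[(ii)] $0\le\Theta_{xy}\prec\Phi^2$ and $\sum_y\Theta_{xy}\le C/\eta$.
\item[(iii)] If $d=1$ and $(W/L)^2\le\eta\le1$, then $\Theta_{xy}\prec\Upsilon_{xy}$.
\end{enumerate}
\end{lemma}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. All random variables that we integrate have $L^p$ norms polynomially bounded in $N$. For such $X$ and deterministic $Y\ge N^{-C}$, the inequalities of H\"older and Markov show that $X\prec Y$ if and only if $\|X\|_p\prec Y$ for each fixed $p$. We use this, and union bounds over polynomially many events, without comment.

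Let $e_k$ be the coordinate vectors, $h_k:=He_k$ and $A_k:=\diag(S_{kl})_l$, so that $\tr A_k=1$ and $\|A_k\|\le C/M$. Let $\E_k$ denote integration over the $k$-th row and column of $H$. A quantity is \emph{$k$-free} if it depends only on the other entries. We need three classical inequalities.

\begin{lemma}[Large deviations {\cite[Appendix C]{EKYY2}}]\label{lem:lde}
If the vector $r$ and the matrix $R$ are $k$-free, then
\[
h_k^*r\prec\|A_k^{1/2}r\|,\qquad h_k^*Rh_k-\tr A_kR\prec\|A_k^{1/2}RA_k^{1/2}\|_{\HS}.
\]
\end{lemma}

\begin{lemma}[Talagrand's inequality {\cite[Theorem 2.1.13]{Tao}}]\label{lem:tal}
Let $F$ be a real, convex, $a$-Lipschitz function of independent complex variables bounded by $b$. Then $\P(|F-\E F|\ge tab)\le C\ee^{-ct^2}$ for $t>0$, with absolute constants.
\end{lemma}

The third is a moment form of the Efron--Stein inequality; compare \cite{BBLM}.

\begin{lemma}\label{lem:ES}
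Let $X$ be a function of $H$, and for each $k$ let $X_k$ be $k$-free. Then for $p\ge2$
\[
\|X-\E X\|_p\le C_p\Big\|\Big(\sum_k|X-X_k|^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Number the sites and let $\mathcal F_k:=\sigma(H_{ij}:i,j\le k)$. As $\E[X_k|\mathcal F_k]=\E[X_k|\mathcal F_{k-1}]$, the martingale differences of $X$ are $\E[f_k|\mathcal F_k]-\E[f_k|\mathcal F_{k-1}]$, where $f_k:=X-X_k$. By Burkholder's inequality \cite{Bur}, $\|X-\E X\|_p$ is at most $C_p$ times the $L^p$ norm of their square function. Now apply Stein's inequality \cite[Chapter IV]{Ste},
$\|(\sum_k|\E[f_k|\mathcal G_k]|^2)^{1/2}\|_p\le C_p\|(\sum_k|f_k|^2)^{1/2}\|_p$,
to the filtrations $\mathcal G_k=\mathcal F_k$ and $\mathcal G_k=\mathcal F_{k-1}$.
\end{proof}

Finally we record the resolvent identities. With $\im G:=(G-G^*)/2\ii$, Ward's identity reads $GG^*=G^*G=\im G/\eta$. For $B\subset\T$, let $G_{BB}$ be the $B\times B$ submatrix of $G$. Let $G^{(B)}$ be the resolvent of $H$ with the rows and columns in $B$ deleted, extended by zeros to an $N\times N$ matrix. Schur's formula gives
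\begin{equation}\label{schurB}
(G_{BB})^{-1}=H_{BB}-z-(HG^{(B)}H)_{BB},\qquad\rank(G-G^{(B)})\le|B|,
\end{equation}
and for a single site
\begin{equation}\label{schur}
G=G^{(k)}+\frac{Ge_ke_k^*G}{G_{kk}},\qquad
\frac{Ge_k}{G_{kk}}=e_k-G^{(k)}h_k,\qquad
G_{ky}=-G_{kk}\,h_k^*G^{(k)}e_y\quad(y\ne k).
\end{equation}
Note that $T_{xy}=\|A_x^{1/2}Ge_y\|^2$. We set $T^{(k)}_{xy}:=\|A_x^{1/2}G^{(k)}e_y\|^2$, and
\[
c_0:=\tfrac12\inf_{\mathbf S}\im m,\qquad\Xi:=\{\Lambda\le c_0\},\qquad\Lambda_*^2:=\Lambda^2+M^{-1}.
\]
On $\Xi$ we have $|G_{kk}|\asymp1$ and $\|A_x^{1/2}Ge_k\|+\|e_k^*GA_x^{1/2}\|\le C\Lambda_*$. Hence, on $\Xi$,
\begin{equation}\label{minor}
\|A_x^{1/2}(G-G^{(k)})A_y^{1/2}\|\le C\Lambda_*^2,\qquad
\|A_x^{1/2}(G-G^{(k)})e_y\|\le C\Lambda_*|G_{ky}| .
\end{equation}
The matrix in the first bound has rank one, so its trace and Hilbert--Schmidt norm are also $O(\Lambda_*^2)$.

\section{Self-consistent equations for $G$ and $\E T$}

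Put $v_x:=G_{xx}-m$ and
\[
Z_x:=(1-\E_x)\frac1{G_{xx}}=H_{xx}-h_x^*G^{(x)}h_x+\tr A_xG^{(x)} .
\]
Subtracting $1/G_{xx}=-z-\tr A_xG^{(x)}+Z_x$ from $1/m=-z-m$ gives
\begin{equation}\label{vexact}
\frac{v_x}{mG_{xx}}=(Sv)_x-Z_x-\tr A_x(G-G^{(x)}).
\end{equation}
By \eqref{minor}, it follows that
\begin{equation}\label{v}
v_x=m^2(Sv)_x-m^2Z_x+O(\Lambda_*^2)\qquad\text{on }\Xi .
\end{equation}
The next lemma is standard; compare \cite[Lemma 5.3]{EKYY}.

\begin{lemma}\label{lem:TtoG}
For $x\ne y$ we have
\begin{equation}\label{TtoG}
\mathbf 1_\Xi|G_{xy}|\prec T_{xy}^{1/2}+\Lambda_*^2,\qquad
\mathbf 1_\Xi\Lambda\prec\max_{k,l}T_{kl}^{1/2}+M^{-1/2}+\Lambda^2 .
\end{equation}
Moreover, $\Lambda\prec M^{-1/2}$ for $\eta=10$.
\end{lemma}

\begin{proof}
By \eqref{schur} and Lemma \ref{lem:lde},
\begin{equation}\label{GZ}
G_{xy}\prec|G_{xx}|\,\|A_x^{1/2}G^{(x)}e_y\|,\qquad Z_x\prec M^{-1/2}+\|A_x^{1/2}G^{(x)}A_x^{1/2}\|_{\HS}.
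\end{equation}
On $\Xi$, \eqref{minor} lets us replace $G^{(x)}$ by $G$ at a cost $O(\Lambda_*^2)$. This proves the first bound in \eqref{TtoG}. Since $\|A_x^{1/2}GA_x^{1/2}\|_{\HS}^2=\sum_lS_{xl}T_{xl}$, the second follows on solving \eqref{v} with Lemma \ref{lem:det}(i).

If $\eta=10$, then $\|G\|$, $\|G^{(x)}\|$ and $|m|$ are at most $1/10$. Both right-hand sides in \eqref{GZ} are then $O(M^{-1/2})$. The trace in \eqref{vexact} is $O(1/M)$, because $G-G^{(x)}$ has rank one. Thus $\max_x|v_x|\le\frac1{100}\max_x|v_x|+O_\prec(M^{-1/2})$.
\end{proof}

Next, define the deterministic matrix
\[
\mathcal E_{xy}:=\E|G_{xy}|^2-|m|^2\E T_{xy}-|m|^2\delta_{xy}.
\]
Multiplying by $S$ on the left gives $\E T=|m|^2S\,\E T+|m|^2S+S\mathcal E$, that is,
\begin{equation}\label{ET}
\E T=\Theta+|m|^{-2}\Theta\mathcal E .
\end{equation}

\section{Proofs of the main results}

A deterministic $\Psi$ is called \emph{admissible} at $z$ if $\Phi(z)\le\Psi\ll1$. If $\Lambda\prec\Psi$ for such a $\Psi$, then $\Xi$ holds with high probability, $\Lambda_*\prec\Psi$, and $T_{xy}\prec\Psi^2$. The following two propositions are proved in Sections \ref{sec:op} and \ref{sec:T}.

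\begin{proposition}[Operator bound]\label{prop:op}
If $\Psi$ is admissible and $\Lambda\prec\Psi$, then $\|A_x^{1/2}GA_y^{1/2}\|\prec\Psi^2$.
\end{proposition}

\begin{proposition}\label{prop:T}
If $\Psi$ is admissible and $\Lambda\prec\Psi$, then
\[
T_{xy}-\Theta_{xy}\prec\frac{\Psi^3}{\sqrt\eta}+\frac{\Psi^4}{\eta}.
\]
\end{proposition}

The first of them shows that a bound on $\eta\Lambda^2$ persists when $\eta$ decreases.

\begin{lemma}\label{lem:down}
Let $\Psi$ be admissible at $z_0=E+\ii\eta_0$ and suppose that $\Lambda(z_0)\prec\Psi$. If $\eta\le\eta_0$ and $\widetilde\Psi:=\Psi\sqrt{\eta_0/\eta}\ll1$, then $\Lambda(E+\ii\eta)\prec\widetilde\Psi$.
\end{lemma}

\begin{proof}
Write $G_0:=G(z_0)$. By Ward's identity and Proposition \ref{prop:op},
\[
\|A_x^{1/2}G_0\|^2=\eta_0^{-1}\|A_x^{1/2}(\im G_0)A_x^{1/2}\|\prec\Psi^2/\eta_0 .
\]
Let $z'=E+\ii\eta'$ with $\eta\le\eta'\le\eta_0$. On $\Xi(z')$, Ward's identity gives $\|G(z')e_y\|^2\le C/\eta$. From $G(z')=G_0+(z'-z_0)G_0G(z')$ we therefore obtain, on $\Xi(z')$,
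\[
T_{xy}(z')^{1/2}\le T_{xy}(z_0)^{1/2}+\eta_0\|A_x^{1/2}G_0\|\,\|G(z')e_y\|\prec\widetilde\Psi .
\]
By \eqref{TtoG}, this yields $\mathbf 1_{\Xi(z')}\Lambda(z')\prec\widetilde\Psi+\Lambda(z')^2$.

Take $\eps>0$ so small that $9N^{2\eps}\widetilde\Psi\le1$, and a grid of mesh at most $N^{-4}$ from $\eta_0$ to $\eta$. With high probability, $\Lambda(z_0)\le2N^\eps\widetilde\Psi$ and at all grid points
\[
\Lambda\le3N^\eps\widetilde\Psi\quad\Longrightarrow\quad\Lambda\le N^\eps(\widetilde\Psi+\Lambda^2)\le2N^\eps\widetilde\Psi .
\]
Between neighbouring grid points $\Lambda$ changes by at most $2N^{-2}\le N^\eps\widetilde\Psi$. Hence $\Lambda\le2N^\eps\widetilde\Psi$ along the whole grid.
\end{proof}

Alternating this lemma with Proposition \ref{prop:T} gives the following.

\begin{lemma}\label{lem:boot}
If $\Phi^2\ll\eta$, then
\[
\Lambda\prec\Phi,\qquad T_{xy}-\Theta_{xy}\prec\frac{\Phi^3}{\sqrt\eta},\qquad
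|G_{xy}|^2\prec\Theta_{xy}+\frac{\Phi^3}{\sqrt\eta}\quad(x\ne y).
\]
\end{lemma}

\begin{proof}
Fix $\theta>0$ with $\Phi^2\le N^{-3\theta}\eta$. This inequality remains true when $\eta$ is increased. Let $\eta_j:=\max(\eta,10N^{-j\theta})$, which equals $\eta$ after a bounded number of steps. We show by induction that $\Lambda\prec\Phi$ at $E+\ii\eta_j$. The case $j=0$ is contained in Lemma \ref{lem:TtoG}.

Assume the claim for $j$, and evaluate all quantities at $E+\ii\eta_{j+1}$. The parameter $\Psi:=N^{\theta/2}\Phi$ is admissible, and $\Lambda\prec\Psi$ by Lemma \ref{lem:down}. By the choice of $\theta$, both $\Psi^3/\sqrt{\eta_{j+1}}$ and $\Psi^4/\eta_{j+1}$ are at most $\Phi^2$. Proposition \ref{prop:T} and Lemma \ref{lem:det}(ii) thus give $T_{xy}\prec\Phi^2$, and \eqref{TtoG} gives $\Lambda\prec\Phi+\Psi^2\prec\Phi$. This completes the induction.

The other two claims follow from Proposition \ref{prop:T} with $\Psi=\Phi$ and the first bound in \eqref{TtoG}.
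\end{proof}

In the rest of this section $d=1$, $L\ll W^{4/3}$ and $\eta_*:=(W/L)^2$.

\subsection{Proof of Theorem \ref{thm:local}}
For $\eta\ge\eta_*$ we have
\begin{equation}\label{range}
\Phi^2\le\frac2{W\sqrt\eta},\qquad\frac{\Phi^2}{\eta}\le\frac{2}{W\eta_*^{3/2}}=\frac{2L^3}{W^4}\ll1,
\end{equation}
so Lemma \ref{lem:boot} applies. For $1/L\ll\eta<\eta_*$, Lemma \ref{lem:down} with $\eta_0=\eta_*$ gives
$\Lambda^2\prec\Phi(E+\ii\eta_*)^2\,\eta_*/\eta=2/(L\eta)$. \qed

\subsection{Proof of Theorem \ref{thm:diff}}
By \eqref{range}, Lemma \ref{lem:boot} applies and $\Phi^3/\sqrt\eta\le CW^{-3/2}\eta^{-5/4}$. Also
\[
L\eta\cdot W^{-3/2}\eta^{-5/4}\le LW^{-3/2}\eta_*^{-1/4}=L^{3/2}W^{-2}\ll1 .
\]
This proves \eqref{diff1}. Lemmas \ref{lem:boot} and \ref{lem:det}(iii) now give the bounds on $T_{xy}$ and on the off-diagonal entries of $G$. On the diagonal, $|G_{xx}-m|^2\prec\Phi^2\le\Upsilon_{xx}$. \qed

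\subsection{Proof of Corollary \ref{cor:deloc}}
Let $\eta=N^{-1+\gamma}$ with a small fixed $\gamma>0$, so that $\Phi\ll1$. By Theorem \ref{thm:local}, with high probability $\max_x|G_{xx}(E+\ii\eta)|\le C$ for all $E$ in a grid of mesh $\eta$ in $[-2+\kappa,2-\kappa]$. If $|\lambda_j-E|\le\eta$, the spectral theorem gives $|u_j(x)|^2\le2\eta\im G_{xx}(E+\ii\eta)\le C\eta$. Since $\gamma$ is arbitrary, \eqref{sup} follows. For $\ell\ll L$ we deduce that, with high probability, all bulk eigenvectors satisfy $\min_x\|P_{x,\ell}u_j\|\ge1/2$ and $\sum_x|u_j(x)|\ge\|u_j\|_\infty^{-1}\gg1$. Hence $\mathcal A_{\eps,\ell}$ is empty. \qed

\section{Proof of Proposition \ref{prop:op}}\label{sec:op}

Fix $\eps>0$ so small that $N^{6\eps}\Psi^2\le1$, and set
\[
n:=\lfloor N^{-6\eps}\Psi^{-2}\rfloor,\qquad\tau:=N^{2\eps}\Psi^2 .
\]
Then $1\le n\le CM$ and $n\tau\le N^{-4\eps}$. We first show that, uniformly over deterministic sets $B$ with $|B|\le2n$,
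\begin{equation}\label{block}
\|G_{BB}\|\le C\qquad\text{with high probability.}
\end{equation}
For a unit vector $u$ supported in $B$, put
\[
\mathcal Q(u):=(Hu)^*(\im G^{(B)})(Hu).
\]
By \eqref{schurB}, the imaginary part of $u^*(G_{BB})^{-1}u$ is $-\eta-\mathcal Q(u)$. So \eqref{block} will follow if $\inf_u\mathcal Q(u)\ge c$ with high probability.

\medskip
{\bf Step 1: the minor has large effective rank.}
Let $a_k:=\sum_xS_{kx}|u_x|^2$ and $A:=\diag(a_k)$, so that $\sum_ka_k=1$ and $a_k\le C/M$. Consider the nonnegative matrices
\[
Y:=A^{1/2}(\im G)A^{1/2},\qquad Y':=A^{1/2}(\im G^{(B)})A^{1/2},\qquad X_u:=\min(Y',\tau),
\]
the last one defined by functional calculus. On the event $\Lambda\le N^{\eps/2}\Psi$ we have, for all $u$,
\[
\tr Y\ge2c_0-\Lambda,\qquad
\tr Y^2=\sum_{k,l}a_ka_l|(\im G)_{kl}|^2\le\Lambda^2+\frac CM\le CN^\eps\Psi^2 .
\]
By \eqref{schurB}, $Y-Y'$ has rank at most $4n$, so the eigenvalue counting functions of $Y$ and $Y'$ differ by at most $4n$. Since $\min(t,\tau)\ge t-t^2/\tau$ for $t\ge0$, on the same event
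\[
\tr X_u\ge\tr\min(Y,\tau)-4n\tau\ge\tr Y-\tau^{-1}\tr Y^2-4n\tau\ge c_0 .
\]
Therefore the event $\Omega:=\{\tr X_u\ge c_0\text{ for all }u\}$ holds with high probability. It depends only on the entries $H_{kl}$ with $k,l\notin B$. In the next two steps we condition on these entries and assume that $\Omega$ holds.

\medskip
{\bf Step 2: a single vector.}
For $k\notin B$ with $a_k>0$, let
\[
g_k:=a_k^{-1/2}(Hu)_k=a_k^{-1/2}\sum_{x\in B}S_{kx}^{1/2}u_x\zeta_{kx},
\]
and let $g_k:=0$ for all other $k$. The rows and columns of $Y'$ and $X_u$ with those other indices vanish. Hence
\[
\mathcal Q(u)=g^*Y'g\ge F_u^2,\qquad F_u:=\|X_u^{1/2}g\| .
\]
By Cauchy--Schwarz, $|g_k|^2\le\sum_{x\in B}|\zeta_{kx}|^2$. Thus $F_u$ is a convex, $\sqrt\tau$-Lipschitz function of the variables $(\zeta_{kx})_{k\notin B,\,x\in B}$. These are independent of one another and of the conditioning.

Define $\widetilde g$ and $\widetilde F_u$ in the same way from the truncated variables $\zeta_{kx}\mathbf 1(|\zeta_{kx}|\le N^\eps)$, which have variance at least $1/2$. The $\widetilde g_k$ are independent, so
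\[
\E\widetilde F_u^2\ge\sum_k(X_u)_{kk}\Var\widetilde g_k\ge\tfrac12\tr X_u\ge\tfrac12c_0 .
\]
We apply Lemma \ref{lem:tal}, where $(ab)^2=N^{2\eps}\tau\le N^{-2\eps}/n$. It shows first that $\Var\widetilde F_u=o(1)$, whence $\E\widetilde F_u\ge\frac12\sqrt{c_0}$. It then gives
\begin{equation}\label{lowtail}
\P\big(\widetilde F_u\le\tfrac14\sqrt{c_0}\big)\le C\exp(-cN^{2\eps}n).
\end{equation}

\medskip
{\bf Step 3: all vectors.}
The unit sphere of $\C^B$ has an $N^{-5}$-net with at most $(3N^5)^{4n}$ points. By \eqref{lowtail}, with high probability $\widetilde F_u^2\ge c_0/16$ on the whole net. Now remove the conditioning. With high probability all $|\zeta_{kl}|$ are at most $N^\eps$. In that case $\widetilde F_u=F_u$ and $\|H\|\le\|H\|_{\HS}\le N$. Since $\|G^{(B)}\|\le N$, the function $\mathcal Q$ is then $2N^3$-Lipschitz on the sphere. Hence $\inf_u\mathcal Q(u)\ge c_0/20$ with high probability, and \eqref{block} is proved.

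\medskip
{\bf Step 4: from small blocks to $A_x$.}
List the sites $k$ in decreasing order of $S_{xk}$, and cut the list into consecutive sets $B_1,B_2,\dots$ of size $n$, the last possibly smaller. Let $\beta_i:=\max_{k\in B_i}S_{xk}$. Then $\beta_1\le C/M$ and $\beta_{i+1}\le n^{-1}\sum_{k\in B_i}S_{xk}$, so $\sum_i\beta_i\le C/n$. Define $B_j'$ and $\beta_j'$ similarly from $y$. Applying \eqref{block} to the sets $B_i\cup B_j'$ shows that, with high probability, $\|G_{B_iB_j'}\|\le C$ for all $i,j$. Then, for all unit vectors $w$ and $w'$,
\[
|w^*A_x^{1/2}GA_y^{1/2}w'|\le C\sum_i\beta_i^{1/2}\|w|_{B_i}\|\sum_j(\beta_j')^{1/2}\|w'|_{B_j'}\|\le\frac Cn\le CN^{6\eps}\Psi^2 .
\]
As $\eps$ is arbitrarily small, the proposition follows. \qed

\section{Proof of Proposition \ref{prop:T}}\label{sec:T}

Proposition \ref{prop:op}, the bound $\Lambda\prec\Psi$ and \eqref{minor} give, for all $x,y,k$,
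\begin{equation}\label{apriori}
\|A_x^{1/2}G^{(k)}A_y^{1/2}\|\prec\Psi^2,\qquad
\|A_x^{1/2}G^{(k)}A_y^{1/2}\|_{\HS}\prec\Psi,\qquad
T_{xy}+T^{(k)}_{xy}\prec\Psi^2 .
\end{equation}

{\bf Step 1: removing a row.}
We claim that
\begin{equation}\label{row}
T_{xy}-T_{xy}^{(k)}\prec\Psi^3|G_{ky}|\qquad(k\ne y).
\end{equation}
Let $r:=G^{(k)}e_y$ and $w:=Ge_k/G_{kk}=e_k-G^{(k)}h_k$. By \eqref{schur}, $Ge_y=r+G_{ky}w$, so that
\[
T_{xy}-T^{(k)}_{xy}=2\re\big(G_{ky}\,r^*A_xw\big)+|G_{ky}|^2\,T_{xk}/|G_{kk}|^2 .
\]
The last term is $O_\prec(\Psi^3|G_{ky}|)$. Since $r_k=0$, Lemma \ref{lem:lde} and \eqref{apriori} give
\[
r^*A_xw=-r^*A_xG^{(k)}h_k\prec\|A_x^{1/2}r\|\,\|A_x^{1/2}G^{(k)}A_k^{1/2}\|\prec\Psi^3 ,
\]
which proves \eqref{row}.

\medskip
{\bf Step 2: concentration.}
We apply Lemma \ref{lem:ES} to $X=T_{xy}$, with $X_k=T^{(k)}_{xy}$ for $k\ne y$. To choose $X_y$, write $R:=G^{(y)*}A_xG^{(y)}$. By \eqref{schur}, $T_{xy}=|G_{yy}|^2(S_{xy}+h_y^*Rh_y)$, and we take $X_y:=|m|^2(S_{xy}+\tr A_yR)$. Replacing $|G_{yy}|^2$ by $|m|^2$ costs $O_\prec(\Psi^3)$. By Lemma \ref{lem:lde} and \eqref{apriori},
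\[
h_y^*Rh_y-\tr A_yR\prec\|A_x^{1/2}G^{(y)}A_y^{1/2}\|\,\|A_x^{1/2}G^{(y)}A_y^{1/2}\|_{\HS}\prec\Psi^3 .
\]
Thus $X-X_y\prec\Psi^3$. Together with \eqref{row} and Ward's identity, this gives
\[
\sum_k|X-X_k|^2\prec\Psi^6\Big(1+\sum_k|G_{ky}|^2\Big)\prec\frac{\Psi^6}\eta,
\qquad\text{and hence}\qquad
T_{xy}-\E T_{xy}\prec\frac{\Psi^3}{\sqrt\eta}.
\]

\medskip
{\bf Step 3: a second moment.}
We claim that
\begin{equation}\label{Sv}
\|(Sv)_x\|_2\prec\Psi^2 .
\end{equation}
This is the variance case of the averaging argument in \cite{EKYY2}. By \eqref{v} and Lemma \ref{lem:det}(i), it suffices to prove $\|(SZ)_x\|_2\prec\Psi^2$ for all $x$. We have $Z_k\prec\Psi$ by \eqref{GZ} and \eqref{apriori}, so the diagonal terms of $\sum_{k,l}S_{xk}S_{xl}\E Z_k\overline{Z_l}$ contribute $O_\prec(\Psi^2/M)=O_\prec(\Psi^4)$.

For $k\ne l$ let $Z_k^{(l)}:=(1-\E_k)(1/G_{kk}^{(l)})$. This variable is $l$-free, and $\E_kZ_k=\E_kZ_k^{(l)}=0$. Consequently
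\[
\E Z_k\overline{Z_l}=\E\big(Z_k-Z_k^{(l)}\big)\overline{\big(Z_l-Z_l^{(k)}\big)} .
\]
By \eqref{schur}, $1/G_{kk}-1/G^{(l)}_{kk}=-G_{kl}G_{lk}/(G_{ll}G_{kk}G^{(l)}_{kk})\prec\Psi^2$. Since $1-\E_k$ is a contraction on $L^2$, we get $\E Z_k\overline{Z_l}\prec\Psi^4$, and \eqref{Sv} follows.

\medskip
{\bf Step 4: the expectation.}
Let $x\ne y$. Abbreviate $R:=G^{(x)}$, $r:=Re_y$, $h:=h_x$, $A:=A_x$ and $\xi:=h^*r\prec\Psi$. By \eqref{schur} and \eqref{v},
\begin{equation}\label{Gxy}
|G_{xy}|^2=|G_{xx}|^2|\xi|^2=|m|^2|\xi|^2+2\re\big[\overline m\,m^2\big((Sv)_x-Z_x\big)\big]|\xi|^2+O_\prec(\Psi^4).
\end{equation}
For the main term, \eqref{row} gives $\E_x|\xi|^2=T^{(x)}_{xy}=T_{xy}+O_\prec(\Psi^4)$. Next, $\E\,(Sv)_x|\xi|^2\prec\Psi^4$ by \eqref{Sv}.

It remains to treat $Z_x$. The entry $H_{xx}$ does not contribute, because $r_x=0$. Write $a_k:=S_{xk}$ and $b_k:=\E H_{kx}^2$, so that $|b_k|\le a_k$. In the expansion of $\E_x(h^*Rh-\tr AR)|h^*r|^2$, the four entries of $h$ must either pair up or all coincide. Therefore
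\[
-\E_xZ_x|\xi|^2=\sum_{k,l}a_k\overline{r_k}R_{kl}a_lr_l+\sum_{k,l}\overline{b_k}r_kR_{kl}b_l\overline{r_l}+\sum_kO(a_k^2)R_{kk}|r_k|^2 .
\]
Each of the three sums is at most $C\|A^{1/2}RA^{1/2}\|\,\|A^{1/2}r\|^2\prec\Psi^4$ in absolute value.

Taking the expectation of \eqref{Gxy}, we conclude that $\mathcal E_{xy}\prec\Psi^4$ for $x\ne y$. The bound $\mathcal E_{yy}\prec\Psi$ is immediate from $\Lambda\prec\Psi$. By \eqref{ET} and Lemma \ref{lem:det}(ii),
\[
\E T_{xy}-\Theta_{xy}\prec\Psi\,\Theta_{xy}+\Psi^4\sum_k\Theta_{xk}\prec\Psi^3+\frac{\Psi^4}{\eta}.
\]
Combined with Step 2, this proves the proposition. \qed

\section{High dimensions}\label{sec:high}

The dimension enters Lemmas \ref{lem:down} and \ref{lem:boot} only through $\Phi$, so no further work is needed for $d\ge2$.

\begin{theorem}[High dimensions]\label{thm:high}
Let $d\ge2$, and let $\Phi$ be given by \eqref{Phid}.
\begin{enumerate}
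\item[(i)] If $\eta\gg1/M$, then $\Lambda\prec\Phi$.
\item[(ii)] If $L\ll W^2$, then $\Lambda\prec\Phi$ for $\eta\gg1/N$, and the conclusions of Corollary \ref{cor:deloc} hold.
\item[(iii)] If $\eta\gg1/M$ and $\eta\ge M/N$, then
\[
T_{xy}-\Theta_{xy}\prec\frac1{M^{3/2}\sqrt\eta},\qquad
|G_{xy}-m\delta_{xy}|^2\prec\Theta_{xy}+\frac{\delta_{xy}}M+\frac1{M^{3/2}\sqrt\eta}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 9.1]{HM}, the local law requires $L\ll W^{1+d/2}$ and $\eta\gg L/W^{1+d}$, and delocalization requires $L\ll W^{1+d/(d+1)}$. The diffusion approximation is proved there for $L\ll W^{1+d/3}$ and $\eta\ge(W/L)^2$, with error $M^{-3/2}\eta^{-1}$. Each of these hypotheses implies the corresponding one above. We have stated the last bound in terms of $\Theta$, for which any explicit majorant can be substituted.
\end{remark}

\begin{proof}
Let $\eta_*:=M/N$. If $\eta\ge\eta_*$ and $\eta\gg1/M$, then $\Phi^2\le2/M\ll\eta$. Lemma \ref{lem:boot} gives (iii), as well as (i) in this range. The condition $L\ll W^2$ is equivalent to $\eta_*\gg1/M$, so the local law in (ii) also holds for $\eta\ge\eta_*$.

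If $\eta<\eta_*$, then under the hypotheses of either (i) or (ii) we have $\eta_*\gg1/M$ and $N\eta\gg1$. Lemma \ref{lem:down} with $\eta_0=\eta_*$ gives $\Lambda^2\prec1/(N\eta)$. The proof of Corollary \ref{cor:deloc} applies unchanged.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:det}}

The eigenvalues of $S$ are $\widehat s(p)=\sum_xs_x\cos(p\cdot x)$ with $p\in\frac{2\pi}L\T$. Let $J\ge cW$ be the side of the cube in \eqref{S}. Keeping only the terms with $x$ and $y$ in that cube, we find
\[
1-\widehat s(p)^2=\sum_{x,y}s_xs_y\big(1-\cos p\cdot(x-y)\big)
\ge c\Big(1-\prod_{i=1}^d\frac{\sin^2(Jp_i/2)}{J^2\sin^2(p_i/2)}\Big)\ge c\min(1,W^2|p|^2).
\]
The decay of $s$ also gives $1-\widehat s(p)\le CW^2|p|^2$. With \eqref{m}, these two bounds imply
\begin{equation}\label{gap}
\widehat s(p)\ge-1+c,\qquad1-|m|^2\widehat s(p)\asymp\eta+\min(1,W^2|p|^2).
\end{equation}

(i) For every eigenvalue $t$ of $S$ we have $|1-m^2t|\ge c$. For $t\le0$ this follows from \eqref{gap}. For $t>0$ it follows from $|1\pm m\sqrt t|\ge\max(1-\sqrt t,\sqrt t\,\im m)$. By the parallelogram law, $U:=(1+m^2S)/2$ therefore satisfies $\|U\|\le1-c$. Clearly $\|U\|_{\ell^\infty\to\ell^\infty}\le1$. Since $1-m^2S=2(1-U)$, we obtain
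\[
\|(1-m^2S)^{-1}\|_{\ell^\infty\to\ell^\infty}\le\sum_{k\ge0}\min\big(1,\sqrt N(1-c)^k\big)\le C\log N .
\]

(ii) The series for $\Theta$ shows that $\Theta_{xy}\ge0$ and $\sum_y\Theta_{xy}=|m|^2/(1-|m|^2)\le C/\eta$. Write $\Theta=|m|^2S+|m|^4S^2(1-|m|^2S)^{-1}$. By Parseval's identity, $N^{-1}\sum_p\widehat s(p)^2\le C/M$. Hence \eqref{gap} gives
\begin{equation}\label{fourier}
\Theta_{x0}=\frac1N\sum_{|p|\le1/W}\ee^{\ii p\cdot x}\frac{|m|^4\,\widehat s(p)^2}{1-|m|^2\widehat s(p)}+O\Big(\frac1M\Big),
\end{equation}
and each summand is at most $C/(\eta+W^2|p|^2)$ in absolute value. The mode $p=0$ contributes $O(1/(N\eta))$. Comparing with an integral, the other modes contribute $O(1/(W\sqrt\eta))$ if $d=1$ and $O(M^{-1}\log N)$ if $d\ge2$.

(iii) Here $\widehat s(p)=1-DW^2p^2+O(W^4p^4)$. By \eqref{m} and \eqref{gap}, the fraction in \eqref{fourier} equals $(\alpha\eta+DW^2p^2)^{-1}+O(1)$. There are $O(L/W)$ modes with $|p|\le1/W$, and extending the sum to all $p\in\frac{2\pi}L\Z$ also costs $O(1/W)$. Poisson summation now yields
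\[
\Theta_{x0}=\frac1{2W\sqrt{D\alpha\eta}}\sum_{k\in\Z}\exp\Big[-\frac{\sqrt{\alpha\eta}}{W\sqrt D}|x+kL|\Big]+O\Big(\frac1W\Big).
\]
Since $L\sqrt\eta/W\ge1$, the sum is at most a constant times its largest term. Put $\rho:=\sqrt\eta\,|x|_L/W$ and fix $\eps>0$. If $\rho\le N^\eps$, we conclude that $\Theta_{x0}\le CN^{K\eps}\Upsilon_{x0}$.

For $\rho>N^\eps$, realize $s$ as the reduction modulo $L$ of a symmetric distribution on $\Z\cap[-L/2,L/2]$, and let $V_n$ be the corresponding random walk on $\Z$. The Marcinkiewicz--Zygmund inequality and \eqref{S} give $\|V_n\|_q\le C_qW\sqrt n$ for $q\ge2$. By Markov's inequality,
\[
\Theta_{x0}\le\sum_{n\ge1}\ee^{-c\eta n}\,\P(|V_n|\ge|x|_L)\le C_q\,\eta^{-1}\rho^{-q}.
\]
For $q$ large this is at most $1/(L\eta)\le\Upsilon_{x0}$. \qed

\end{document}
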